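\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Sharp Surface-Area Limit on the Johnson-Noise Loss of Atoms
Trapped near a Metal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far the Johnson-noise loss of magnetically trapped atoms
can be reduced without removing or cooling any metal. If a given conductor
is divided by insulating cuts into a body of large total surface area $S$,
the smallest spin-flip rate over all cut patterns is proportional to
$W^3/3S^2$, where $W$ is an explicit volume integral. Graded laminations
attain this limit, including its coefficient. Cuts parallel to the current
in a wire leave the trap unchanged and make the spin-flip lifetime
arbitrarily long. We also solve the uncut rectangular wire exactly. At
4~$\mu$m from a copper wire of cross section $10\times2.15$~$\mu$m$^2$,
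ideal division into 120 filaments raises the calculated spin-flip lifetime
from at most about 5~s to at least 250~s.
\end{abstract}

\maketitle

Atom chips owe their steep potentials to the small distance between the
atoms and the wires \cite{Keil16}. Thermal currents in the same wires
produce magnetic noise \cite{Varpula84} that drives the atoms into
untrapped states \cite{Henkel99,Jones03}. Lin {\it et al.} \cite{Lin04}
followed this loss to micrometer distances. They found a lifetime of about
1~s at 4~$\mu$m from a 2~$\mu$m thick copper film, whereas a dielectric
caused no loss until the Casimir-Polder force opened the trap. They
described the film by an interpolation formula and recommended thin
conductors.

However, thin conductors carry less current \cite{Salem10}, and resistive
alloys \cite{Dikovsky05} or superconductors \cite{Keil16} require a cold
chip. For anisotropic conductors at room temperature, the lifetime gain
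was predicted to be at most about 2 \cite{David08}. That prediction rests
on an incoherent sum over current elements \cite{Henkel01}, which ignores
the boundary condition on the current \cite{Henkel05}. Accurate results
exist for layers, round wires and narrow strips
\cite{Varpula84,Rekdal04,Lee08}, and numerical methods can treat any one
given shape \cite{Iivanainen21,Clayton26}. Lamination is an old remedy for
eddy currents, and dividing a metal into strips is known to lower its
noise \cite{Nenonen96,Zhang07}. To our knowledge, the largest reduction
obtainable in this way has not been determined.

In this Letter, we first replace the interpolation formula of
Ref.~\cite{Lin04} by an exact expression. We then derive our main result,
Eq.~(\ref{law}), the minimum loss rate over all three-dimensional cut
patterns of given large area. Finally, we show that the loss can be made
arbitrarily small in a wire whose current, resistance and static field are
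held fixed, and we find the best rate for such a wire to within a factor
of 3.

The atom is at the origin and the bias field points along $y$. A
nonmagnetic metal of local conductivity $\sigma$ and temperature $T$
occupies a region $D$. Cuts are ideal insulating surfaces, and displacement
currents are neglected. For $\bm m=\hat{\bm x},\hat{\bm z}$ let
\begin{equation}
\bm a_m=\frac{\bm m\times\bm r}{r^3},\qquad
\bm b_m=\nabla\times\bm a_m
=\frac{3\hat{\bm r}(\hat{\bm r}\cdot\bm m)-\bm m}{r^3}
\end{equation}
be the potential and field of a unit dipole at the atom. By the
fluctuation-dissipation theorem, the noise along $\bm m$ is proportional to
the eddy-current loss caused by this dipole \cite{Lee08}. At low frequency
the eddy current is proportional to $\bm a_m-\nabla\phi$, where $\phi$
makes it divergence-free and tangent to the boundary. These are the
conditions for a minimum of its norm, so the spin-flip rate is
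\begin{align}
\Gamma&=\gamma G,\qquad
\gamma=C^2\,\frac{\mu_0^2\mu_B^2k_BT\sigma}{8\pi^2\hbar^2},\\
G&=G_x+G_z,\qquad
G_m=\min_\phi\int_D|\bm a_m-\nabla\phi|^2\,dV. \label{var}
\end{align}
Here $C$ is the matrix element of the electron spin lowering operator, and
$\phi$ may jump across cuts. A half-space at distance $d$ has $G=3\pi/4d$,
which reproduces the constant $C_0=88$~$\mu$m/s of Ref.~\cite{Lin04}. With
that constant and the effective value $C^2=3/20$ used there for
$^{87}$Rb, $\gamma=5.6$~$\mu$m/s.

Equation~(\ref{var}) shows that $G$ is additive over separate pieces and
cannot increase when metal is removed or cuts are added. On a convex piece,
every field $\bm e$ with $\nabla\times\bm e=\bm b_m$ has the form
$\bm a_m-\nabla\phi$ and so gives an upper bound. The incoherent sum is the
choice $\phi=0$, which does not register cuts at all. At a finite Larmor
frequency $\omega$, the contribution of an eddy-current mode of decay time
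$\tau_n$ is divided by $1+\omega^2\tau_n^2$ \cite{Iivanainen21}. Our upper
bounds therefore hold at any frequency within the model. The lower bounds
hold after division by $1+\omega^2\tau_1^2$, where $\tau_1$ is the longest
decay time of the uncut body, since cuts can only shorten this time. For
the film of Ref.~\cite{Lin04}, of width $w=10$~$\mu$m, thickness
$t=2.15$~$\mu$m and skin depth $\delta=103$~$\mu$m, $\omega\tau_1$ is of
order $wt/\delta^2=2\times10^{-3}$.

We begin with the uncut wire $|x|<w/2$, $d<z<d+t$. For $z>0$ we may use
the gauge $\bm a_m=\nabla U_m\times\hat{\bm z}$, with the harmonic
functions
\begin{equation}
U_z=\frac1r,\qquad U_x=\frac{x}{r(r+z)},
\end{equation}
because $\partial_zU_m=\bm m\cdot\nabla(1/r)$. This potential is
divergence-free and tangent to the top and bottom faces. The minimizing
$\phi$ is thus harmonic, with zero normal derivative on these faces and
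$\partial_x\phi=\partial_yU_m$ on the side walls. The Fourier transforms
along $y$ of $U_m$ at $x=w/2$ are, for $k>0$,
\begin{equation}
f_z=2K_0(k\varrho),\qquad
f_x=wk\int_z^\infty\frac{K_1(k\varrho)}{\varrho}\,dz',
\end{equation}
where $\varrho(z)=(z^2+w^2/4)^{1/2}$ is evaluated at $z'$ in the integral.
Let $f_{mn}(k)$ be the coefficients of $f_m$ in the orthonormal basis
proportional to $\cos[n\pi(z-d)/t]$, and let $\kappa_n^2=k^2+(n\pi/t)^2$.
Each mode of $\phi$ varies as $\sinh\kappa_nx$ for $m=z$ and as
$\cosh\kappa_nx$ for $m=x$. Its squared gradient integrates to
$2k^2f_{mn}^2T_m(\kappa_nw/2)/\kappa_n$, with $T_z=\tanh$ and $T_x=\coth$.
Since $G_m=\int|\bm a_m|^2-\int|\nabla\phi|^2$ at the minimum,
\begin{align}
G_m={}&\int_D\left[(\partial_xU_m)^2+(\partial_yU_m)^2\right]dV\nonumber\\
&-\frac2\pi\sum_{n=0}^\infty\int_0^\infty
\frac{k^2f_{mn}^2}{\kappa_n}\,T_m\!\left(\frac{\kappa_nw}{2}\right)dk .
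\label{exact}
\end{align}
This holds for all $w$, $t$ and $d$. For $w\to\infty$ it gives the known
layer result $G=3\pi t/[4d(d+t)]$.

An elementary lower bound follows from $G\geq G_z$. With $s=w/2\varrho$,
the first term of $G_z$ is $(\pi/4)\int(s+s^3)z^{-2}dz$. In the second term
we may replace $\kappa_n$ by $k$, because $\tanh(\kappa w/2)/\kappa$
decreases with $\kappa$. Parseval's identity then bounds this term by
$(8/\pi)\int dz\,\varrho^{-2}\int_0^\infty v\tanh(sv)K_0^2(v)\,dv$.
Jensen's inequality, with $\int vK_0^2\,dv=1/2$ and
$\int v^2K_0^2\,dv=\pi^2/32$, yields $G\geq\int g(s)z^{-2}dz$, where
\begin{equation}
g(s)=\frac\pi4(s+s^3)-\frac4\pi(1-s^2)\tanh\frac{\pi^2s}{16}.
\end{equation}
As $g$ is increasing,
\begin{equation}
G\geq\frac{t\,g(s_b)}{d(d+t)},\qquad s_b=s\big|_{z=d+t}. \label{solid}
\end{equation}

We now allow arbitrary cuts in a bounded polyhedral body $\Omega$ that does
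not touch the atom. A cut pattern consists of finitely many plane polygons,
with no restriction on their number, orientation or connectivity. Let $S$
be the total surface area of the metal, counting both faces of every cut.
Area is the natural cost, since both the volume lost to real barriers and
the resistance added by surface scattering \cite{Dingle50} are proportional
to it at leading order. With $\theta$ the angle from the bias field, define
\begin{equation}
Q=|\bm b_x|^2+|\bm b_z|^2=\frac{2+3\sin^2\theta}{r^6},\quad
W=\int_\Omega Q^{1/3}dV .
\end{equation}
We show that the infimum of $\Gamma$ over all patterns of area at most $S$
is
\begin{equation}
\Gamma_{\min}=\frac{\gamma W^3}{3S^2}\left[1+O(S^{-1/3})\right]
\qquad(S\to\infty). \label{law}
\end{equation}

The closest results known to us concern scalar problems in the plane.
P\'olya \cite{Polya60} bounded the torsion integral of a convex domain by
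its area and perimeter. Buttazzo and Santambrogio \cite{Buttazzo07} and
Tilli \cite{Tilli12} found the asymptotically best connected support of
given length for a loaded membrane, and showed that combs are optimal. We
borrow their localization into small cells, and the method of interior
parallels \cite{Polya60,Payne61}. Our problem differs in being a vector
problem in three dimensions, in which cuts may be disconnected and currents
may circulate around them.

The lower bound in Eq.~(\ref{law}) rests on the following inequality.
Suppose that a polyhedral conductor of volume $V$ and surface area $S$ lies
in a convex region where $\bm n\cdot\bm b_m\geq\beta>0$ for a fixed unit
vector $\bm n$. Then, whatever its shape and topology,
\begin{equation}
G_m\geq\frac{\beta^2V^3}{3S^2}. \label{key}
\end{equation}

To prove this, take a generic plane section $D'$ of the metal normal to
$\bm n$. It has area $A$ and boundary length $P$, with slits counted twice.
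Its complement in the plane consists of an unbounded component $H_0$ and
finitely many closed holes $H_j$, which include the isolated slits. Let a
closed set start as $H_0$ and expand at unit normal speed, absorbing each
hole whole at the time $u_j$ when it first touches it. With $u_0=0$, a point
$\bm x$ is reached at the time
\begin{equation}
u(\bm x)=\min_j\left[u_j+{\rm dist}(\bm x,H_j)\right].
\end{equation}
The function $u$ equals $u_j$ on $H_j$ and satisfies $|\nabla u|\leq1$.

For a closed set $F$, let $M_F(h)$ be the area of the points with
$0<{\rm dist}(\bm x,F)\leq h$, and put $\Lambda(F)=M_F'(0^+)$. For our
polygonal sets, $\sum_{j\geq0}\Lambda(H_j)=P$. We use a theorem of Sz.-Nagy
\cite{Nagy59}: if a closed planar set $F$ is connected and contains the
exterior of a disk, then $M_F$ is concave. Our expanding set has these
properties at all times. Between absorptions, therefore, $\Lambda$ does not
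increase and bounds the rate at which area is swept out. At an absorption
$\Lambda$ grows by at most $\Lambda(H_j)$, because
$M_{F\cup H}\leq M_F+M_H$, and no metal is swept out. Hence $\Lambda\leq P$
throughout, and the part of $D'$ with $u\leq h$ has area at most $Ph$. For
any $R>0$ it follows that
\begin{equation}
\int_{D'}(R-u)_+^2\,dA\leq\int_0^R2(R-h)Ph\,dh=\frac{PR^3}{3},
\label{layer}
\end{equation}
where $(\cdot)_+$ denotes the positive part.

Now put $\psi=[R^2-(R-u)_+^2]/2$ and $\bm J=\beta\,\nabla\psi\times\bm n$.
Because $\psi$ is constant on each $H_j$, the current $\bm J$ flows only in
the metal, is divergence-free, and does not cross the boundary. Thus
$\int_{D'}\bm J\cdot\nabla\phi\,dA=0$ for every $\phi$. Moreover, $\psi$ is
nonnegative and vanishes outside the convex hull of $D'$. Integration by
parts over the whole plane gives
\begin{equation}
\int\bm J\cdot\bm a_m\,dA=\beta\int\psi\,\bm n\cdot\bm b_m\,dA
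\geq\beta^2\int_{D'}\psi\,dA .
\end{equation}
We apply $|\bm e|^2\geq2\bm J\cdot\bm e-|\bm J|^2$ to
$\bm e=\bm a_m-\nabla\phi$, and use $|\nabla\psi|\leq(R-u)_+$ and
Eq.~(\ref{layer}):
\begin{align}
\int_{D'}|\bm e|^2dA&\geq\beta^2\int_{D'}\left[R^2-2(R-u)_+^2\right]dA
\nonumber\\
&\geq\beta^2\left(AR^2-\tfrac23PR^3\right).
\end{align}
For $R=A/P$ the last expression is $\beta^2A^3/3P^2$. Let $\zeta$ be the
coordinate along $\bm n$, so that $\int A\,d\zeta=V$ and
$\int P\,d\zeta\leq S$. H\"older's inequality,
$\int A^3P^{-2}d\zeta\geq(\int A\,d\zeta)^3/(\int P\,d\zeta)^2$, completes
the proof of Eq.~(\ref{key}).

Next we take any cut pattern and cut the body further along a cubic grid of
small spacing $\epsilon$, which cannot raise $G$. The metal in cube $i$ has
surface area $S_i$ and contributes $W_i$ to $W$. Here
$\sum S_i\leq S+c/\epsilon$, where $c$ denotes constants that depend only
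on $\Omega$ and the position of the atom. We apply Eq.~(\ref{key}) in each
cube, separately for the two dipoles, with $\bm n$ along the value of
$\bm b_m$ at the center. The two values of $\beta^2$ add up to at least
$1-c\epsilon$ times the maximum of $Q$ in the cube. H\"older's inequality
then gives
\begin{equation}
G\geq(1-c\epsilon)\sum_i\frac{W_i^3}{3S_i^2}
\geq\frac{(1-c\epsilon)W^3}{3(S+c/\epsilon)^2}. \label{lower}
\end{equation}
The choice $\epsilon\propto S^{-1/2}$ proves the lower bound in
Eq.~(\ref{law}). Equation~(\ref{lower}) also holds for barriers of finite
width and for porous metal, if $W$ is integrated over the metal that
remains.

To attain the bound, we use the same grid and slice cube $i$ into parallel
sheets of thickness $p_i=pQ_i^{-1/3}$, where $p$ is a small parameter.
Their unit normal $\bm\nu$ is taken along
$\bm b_x^{\,i}\times\bm b_z^{\,i}$, and the index $i$ marks values at the
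center of the cube. If $\zeta$ is now the signed distance from the midplane
of a sheet, the field $\zeta\,\bm b_m^{\,i}\times\bm\nu$ has curl
$\bm b_m^{\,i}$ for both dipoles. The remainder $\bm b_m-\bm b_m^{\,i}$ is
divergence-free and $O(\epsilon)$, so it has a vector potential of size
$O(\epsilon^2)$ in the cube. The mean of $\zeta^2$ over a cube is
$p_i^2/12$ and the surface per unit volume is $2/p_i$, both with relative
error $O(p/\epsilon)$. Cubes that meet the boundary of $\Omega$ have total
volume $O(\epsilon)$, and we bound their contributions by those of full
cubes. Summation gives
\begin{align}
S&\leq(2W/p)\left[1+O(\epsilon+p/\epsilon)\right],\\
\sqrt G&\leq p\sqrt{W/12}\left[1+O(\epsilon+p/\epsilon)\right]
+O(\epsilon^2).
\end{align}
Setting $\epsilon\propto p^{2/3}$ and eliminating $p$ completes the proof
of Eq.~(\ref{law}). Since $\bm b_m\cdot\nabla(y^2/r^3)=0$ for both dipoles,
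these optimal sheets follow the nested surfaces $r\propto\cos^2\theta$,
with a thickness that grows as $r^2$ along each ray.

Such sheets suit a passive body, but they would interrupt a current flowing
along $y$. For a long wire of cross section $K$ we therefore use only cuts
parallel to $y$. They leave the uniform current density unchanged, and with
it the trapping field, the resistance and the Joule power. Let
$\rho=(x^2+z^2)^{1/2}$, and let $\hat{\bm\rho}$ and $\hat{\bm\varphi}$ be
the radial and azimuthal directions about the $y$ axis. Sums over the two
dipoles can be evaluated with $\bm m=\hat{\bm\rho}$ and
$\bm m=\hat{\bm\varphi}$, whose fields are
$[(2\rho^2-y^2)\hat{\bm\rho}+3\rho y\hat{\bm y}]/r^5$ and
$-\hat{\bm\varphi}/r^3$. Integration gives
\begin{equation}
\sum_m\int\bm b_m\bm b_m\,dy=\frac{\pi\left(123\,\hat{\bm\rho}\hat{\bm\rho}
+48\,\hat{\bm\varphi}\hat{\bm\varphi}+45\,\hat{\bm y}\hat{\bm y}\right)}
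{128\rho^5}. \label{tensor}
\end{equation}
In a filament of convex cross section $K_i$, let $\bm\xi$ be the transverse
displacement from the centroid $\bm c_i$. The Poincar\'e formula for
contraction onto the axis of the filament gives a field with curl
$\bm b_m$,
\begin{equation}
\bm e=\int_0^1\left[(\bm b_m\times\bm\xi)_y\,\hat{\bm y}
+\lambda\,b_{m,y}\,\hat{\bm y}\times\bm\xi\right]d\lambda, \label{trial}
\end{equation}
where $\bm b_m$ is evaluated at $\bm c_i+\lambda\bm\xi+y\hat{\bm y}$. The
two terms are orthogonal. By Minkowski's inequality and Eq.~(\ref{tensor}),
$\sum_m\int|\bm e|^2dy$ is at most $(123+45/4)\pi\xi^2/128\rho_i^5$, where
$\rho_i$ is the smallest value of $\rho$ in the filament. For any bundle of
convex filaments we obtain
\begin{equation}
G\leq\frac{537\pi}{512}\sum_i\frac1{\rho_i^5}\int_{K_i}\xi^2\,dA .
\label{bundle}
\end{equation}
The right side vanishes as the square of the filament diameter. The
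spin-flip lifetime of a current-carrying wire can thus be increased without
limit within the model.

This behavior is absent from the incoherent sum \cite{David08}, which
allows a net current in each short segment of a filament. Charge
conservation forbids such currents. They are also the origin of the
$d^{-3}$ tail of the interpolation formula of Ref.~\cite{Lin04}, which in
our notation reads
\begin{equation}
G_{\rm int}=\frac{3\pi}{4d(1+d/t)(1+2d/w)}.
\end{equation}
Applied to the uncut film, Eq.~(\ref{bundle}) gives instead
$G\leq0.275\,wt(w^2+t^2)/d^5$, the power known for round wires and narrow
strips \cite{Lee08}. At $d=10$~$\mu$m, $G_{\rm int}$ is more than twice
this bound. We have not refitted the measured lifetimes.

Filaments are close to the best longitudinal cuts. Let $P$ now be the total
boundary length of the divided cross section, and let
$Z=\int_K\rho^{-5/3}dA$. The infimum of $G$ over all longitudinal cuts with
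boundary length at most $P$ satisfies, as $P\to\infty$,
\begin{equation}
72-o(1)\leq\frac{128P^2}{\pi Z^3}\,G_{\min}\leq215+o(1). \label{wire}
\end{equation}
For the lower bound we repeat the argument for Eq.~(\ref{lower}). The cubes
in one column along $y$ share the same metal area $A_j$ and boundary length
$P_j$, so each has volume $\epsilon A_j$ and surface area at most
$\epsilon(P_j+2\epsilon)$. By Eq.~(\ref{tensor}),
$\int Q\,dy=216\pi/128\rho^5$. Up to a factor $1-c\epsilon$, the column
therefore contributes at least
$72\pi A_j^3/[128\rho^5(P_j+2\epsilon)^2]$. H\"older's inequality over the
columns, followed by $P\to\infty$ and then $\epsilon\to0$, gives the
constant 72.

For the upper bound we use small regular hexagons of area $A$. They have
second moment $I=5A^2/(36\sqrt3)$ about every axis through the center, and
perimeter per unit area $\alpha=(8\sqrt3/A)^{1/2}$. To leading order,
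Eqs.~(\ref{tensor}) and (\ref{trial}) give
$(123+48+45/2)\pi I/128\rho^5$ per hexagon, or $215\pi/(128\rho^5\alpha^2)$
per unit area. We take $\alpha$ constant on each of many small squares,
equal to $P\rho^{-5/3}/Z$ at its center. The truncated hexagons along the
edges of the squares are negligible as $P\to\infty$, and refining the
squares gives the constant 215. The ratio $215/72$ is less than 3, but the
exact coefficient for longitudinal cuts remains open.

The filaments do not need separate current sources. Suppose that the cuts
extend only over $|y|<L/2$ and that the wire is solid elsewhere. In each
filament we subtract from $e_y$ in Eq.~(\ref{trial}) its cross-sectional
mean, which is a gradient, and this can only lower the norm of $\bm e$.
Write the result as $\bm a_m-\nabla\phi_i$, with $\bm a_m$ in its original
gauge and $\phi_i\to0$ as $y\to-\infty$. As $y\to+\infty$, $\phi_i$ tends
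to the mean $\Phi_i$ over $K_i$ of
$\int a_{m,y}\,dy=2(\bm m\times\bm r)_y/\rho^2$. Subtracting
$\Phi_i(y/L+1/2)$ from $\phi_i$ adds a uniform field $\Phi_i/L$ along $y$.
This field is orthogonal to $\bm e$ and costs $|K_i|\Phi_i^2/L$. The
remaining end values of $\phi_i$ and their transverse gradients are
$O(L^{-2})$. We remove them by linear interpolation and set $\phi=0$ in the
solid parts, where $\int|\bm a_m|^2dV=O(L^{-3})$. Since $\sum_m\Phi_i^2$ is
at most the mean of $4/\rho^2$, joining the ends adds at most
\begin{equation}
\frac4L\int_K\frac{dA}{\rho^2}+O(L^{-2}) \label{ends}
\end{equation}
to the right side of Eq.~(\ref{bundle}).

As an example, we divide the film of Ref.~\cite{Lin04} along a square grid
of spacing $p=t/5=0.43$~$\mu$m, with one cut at $x=0$. This makes 120
filaments. We bound the narrower outer ones by full squares and the sum
along each row by its central terms plus an integral.
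Equation~(\ref{bundle}) becomes
\begin{equation}
G\leq\frac{179\pi}{1024}\,p^3\sum_{j=0}^4
\left(\frac4{3z_j^4}+\frac{2p}{z_j^5}\right),\quad z_j=d+jp .
\end{equation}
At $d=4$~$\mu$m this gives $G\leq7.0\times10^{-4}$~$\mu$m$^{-1}$, or a
spin-flip lifetime of at least 250~s. For the uncut film,
Eq.~(\ref{solid}) gives $G\geq0.0356$~$\mu$m$^{-1}$, or at most about 5~s,
while $G_{\rm int}$ gives 1.6~s. The gain is therefore at least 50. At
$d=2.5$~$\mu$m, the closest distance at which the dielectric caused no loss
in Ref.~\cite{Lin04}, the lifetime rises from less than 1.6~s to at least
45~s. If the filaments are joined after $L=1$~cm, the leading term of
Eq.~(\ref{ends}) lowers the two guaranteed lifetimes to 170~s and 39~s.
Both are far longer than the 2.5~s set by background loss in that
experiment.

These numbers refer to ideal cuts, and for real barriers we can offer only
estimates. Diffuse scattering of electrons with a mean free path $l=40$~nm
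adds a fraction $3l/4p\approx7\%$ to the resistance \cite{Dingle50}.
Barriers 20~nm thick with dielectric constant 4 couple neighboring
filaments over a length $(\omega R'C')^{-1/2}\approx4$~cm at 0.4~MHz, where
$R'$ and $C'$ are the resistance and capacitance per unit length. This
exceeds the value of $L$ used above. The local model fails when $p$
approaches $l$, and we have not treated heat flow through the barriers or
the Casimir-Polder reduction of the trap depth.

In conclusion, the Johnson-noise loss near a given piece of metal can be
lowered as the inverse square of its surface area and no faster, and we
have found the exact coefficient. Dividing a wire into filaments achieves
the same power without changing the trap. A room-temperature wire can
therefore keep its full cross section and still allow long spin-flip
lifetimes at a distance of a few micrometers.

\end{document}
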